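\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amscd,euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Le{\EuScript L}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ot{\otimes}
\def\lot{\stackrel{L}{\otimes}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Derived functors of the third Lie functor]
{A short computation of the derived functors of the third Lie functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The spectral sequence of E. Curtis \cite{Curtis} leads from the homology of a
simply connected space to its homotopy. For a Moore space $M(A,n+1)$, its
initial terms are the derived functors $L_i\Le^r(A,n)$ of the Lie functors, in
the sense of A. Dold and D. Puppe \cite{DP}. Their values for $A=\Z$ and $r$ an
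odd prime were given by J. Schlesinger \cite{Schl}. It is harder to describe
them as functors of an arbitrary abelian group $A$. L. Breen and R. Mikhailov
did this for $r=3$ and all $i$ and $n$ in \cite[Theorem 8.1]{BM}, and applied
the result to the homotopy of spheres and Moore spaces. The purpose of this
note is to give a short proof of their theorem, with all its naturality
assertions. We do not return to the applications.

\bigskip

The proof in \cite{BM} regards $\Le^3(A)$ as the kernel of the multiplication
$A\ot SP^2(A)\to SP^3(A)$. It first determines all the derived functors of
$SP^2$ and of $SP^3$, and then compares the two lists, treating separately
$n=1$, $n=2$ and the larger odd and even values of $n$. Both lists contain
many $2$-torsion terms which cancel in the end. Along the way, it appeals to
the Dold--Puppe connectivity theorem, to an unpublished splitting theorem of
A. K. Bousfield \cite{Bou2}, and to the descriptions of $L_*SP^3$,
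$L_*\Lambda^3$ and $L_*\Gamma_3$ in the thesis of F. Jean \cite{Jean}. Breen,
Mikhailov and A. Touz\'e later revisited the $SP^3$ step for free $A$, by means
of a spectral sequence \cite[\S 8]{BMT}. Mikhailov \cite{M2} gives the
analogue of the theorem in every odd prime weight. There it is a special case
of a general theory, which draws on theorems of Bousfield, D. Kan and
D. Leibowitz about the derived Lie functors of cyclic groups.

\bigskip

We will avoid computing the source and the target of the multiplication map.
Instead we apply d\'ecalage to the map itself, viewed as a two-term complex.
Double d\'ecalage turns this complex into $A\ot\Gamma_2(A)\to\Gamma_3(A)$,
whose kernel, for $A$ free, is $\Le^3(A)$ once more, and whose cokernel is
$A\ot\Z/3$. The outcome is a recursion which involves $\Le^3$ alone:
\[
L_{i+6}\Le^3(A,n+2)\simeq L_i\Le^3(A,n)\oplus\Tor_{i-n+1}(A,\Z/3).
\]
All connecting maps vanish for degree reasons, and the only extension problem
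occurs at $i=n=0$. It is solved by observing that the cokernel of the derived
multiplication is an additive functor, so that only cyclic groups need be
examined. The same observation replaces the use of Jean's results.

\bigskip

The ingredients are not new. D\'ecalage is due to Bousfield \cite{Bou1} and
D. Quillen \cite{Quillen} (see also L. Illusie \cite[I 4.3]{Illusie}), and its
compatibility with products is recorded in \cite[\S 3]{BMT}. The comparison of
symmetric and divided powers in \S\ref{s:compare} is in \cite[\S 3 and
Remark 7.1]{BM}, and is used there for the case $n=2$. Induction from $n$ to
$n+2$ is the method of \cite{BM} for $SP^2$ and $SP^3$. Our contribution is to
run this induction directly on the Lie functor, together with the additivity
argument. We reprove these ingredients, so that the text assumes only standard
homological algebra \cite{Weibel} and the elementary properties of divided
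powers \cite{Roby}.

\bigskip

The proof is complete at the end of \S\ref{s:lie}. The derived functors of
$SP^3$ play no part in it. Since their description \cite[Theorem 5.1]{BM} is
of independent interest, we recover it in \S\ref{s:sp}, again without
Bousfield's splitting theorem.

\section{Derived functors}

\subsection{Graded functors}
Throughout, $A$ is an arbitrary abelian group, $A/p=A\ot\Z/p$, and
$C[n]_i=C_{i-n}$ for a chain complex $C$. The letter $T$ denotes the symmetric
algebra $SP$, the exterior algebra $\Lambda$ or the divided power algebra
$\Gamma$, and $T^r$ is its component $SP^r$, $\Lambda^r$ or $\Gamma_r$ of
weight $r$. These functors commute with filtered colimits, have the usual
monomial bases on free groups, and satisfy
$T(A)\ot T(B)\simeq T(A\oplus B)$ by multiplication. For $B\subset A$, the
algebra $T(A/B)$ is the quotient of $T(A)$ by the ideal generated by the image
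of $T^{>0}(B)$. For $\Gamma$, see \cite{Roby}. We set
\[
J^3(A)=\ker\{A\ot SP^2(A)\to SP^3(A)\},\qquad
Y^3(A)=\ker\{A\ot\Lambda^2(A)\to\Lambda^3(A)\}.
\]
The third Lie functor $\Le^3(A)$ is the subgroup of $A\ot A\ot A$ generated by
the brackets
\[
[a,b,c]=[[a,b],c]=a\ot b\ot c-b\ot a\ot c-c\ot a\ot b+c\ot b\ot a .
\]

\subsection{Derived functors}
Let $P=(P_1\hookrightarrow P_0)$ be a free resolution of $A$ and let $K$ be
the Dold--Kan transform. For $n\geq0$ and a functor $F$ with $F(0)=0$, put
\[
LF(A,n)=F(K(P[n])),\qquad L_iF(A,n)=\pi_iLF(A,n).
\]
We omit $n$ when it is zero. Simplicial abelian groups are identified with
their normalized complexes, and $\pi_i$ also denotes the homology of a
complex. Since $K$ and $F$ preserve homotopies, the choice of $P$ does not
matter. The choice $P_0=\Z[A]$ makes all our constructions natural in $A$ and
compatible with filtered colimits. As $K(P[n])$ is zero in degrees below $n$,
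\begin{equation}\label{low}
L_iF(A,n)=0\qquad\text{for } i<n.
\end{equation}
The description of $T(P_0/P_1)$ above shows that $L_0T^r(A)=T^r(A)$. We also
need the following well-known bound.

\begin{lemma}\label{high}
$L_iT^r(A)=0$ for $i\geq r\geq 1$.
\end{lemma}

\begin{proof}
In degree $k$, the group $K(P)$ is the sum of $P_0$ and $k$ copies of $P_1$.
If $k>r$, a monomial of weight $r$ misses one of these copies, and is
therefore degenerate. So the normalized complex of $T^rK(P)$ vanishes above
degree $r$, and $L_rT^r(A)$ is torsion-free. It is also torsion, because
$K(P)\ot\Q$ is homotopy equivalent to a constant simplicial vector space.
\end{proof}

As in \cite{BM}, we write $\Omega_r(A)=L_{r-1}\Lambda^r(A)$ and
$R_r(A)=L_{r-1}\Gamma_r(A)$.

\subsection{Koszul complexes and d\'ecalage}
For a free abelian group $M$, let $\Phi_T(M)$ be the multiplication map
\[
M\ot T^2(M)\longrightarrow T^3(M),
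\]
viewed as a complex in degrees $0$ and $-1$. Let $L\Phi_T(A,n)$ be the total
complex of $\Phi_T(K(P[n]))$, and $L_i\Phi_T(A,n)$ its homology.

\begin{prop}\label{dec}
For $n\geq 0$ there are natural isomorphisms in the derived category
\begin{align}
LSP^r(A,n+1)&\simeq L\Lambda^r(A,n)[r],&
L\Lambda^r(A,n+1)&\simeq L\Gamma_r(A,n)[r],\label{dec1}\\
L\Phi_{SP}(A,n+1)&\simeq L\Phi_\Lambda(A,n)[3],&
L\Phi_\Lambda(A,n+1)&\simeq L\Phi_\Gamma(A,n)[3].\label{dec2}
\end{align}
\end{prop}

\begin{proof}
An exact sequence $0\to U\to V\to W\to0$ of free abelian groups gives
weight-preserving maps of differential graded algebras
\begin{gather*}
\Lambda(U)\longleftarrow\Lambda(U)\ot SP(V)\longrightarrow SP(W),\\
\Gamma(U)\longleftarrow\Gamma(U)\ot\Lambda(V)\longrightarrow\Lambda(W).
\end{gather*}
Here $U,V,W$ have degrees $1,0,0$ in the first line and $2,1,1$ in the second.
The outer algebras have zero differential. The middle ones are the Koszul
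algebras: $d$ vanishes on $V$, and $du=1\ot u$, respectively
$d\gamma_k(u)=\gamma_{k-1}(u)\ot u$. The left arrows are induced by $V\to0$,
and the right arrows by $U\to0$ and $V\to W$.

The right arrows are quasi-isomorphisms. Indeed, a splitting $V=U\oplus W$ and
a basis of $U$ reduce this by the K\"unneth formula to the case $U=V=\Z$,
where each component of positive weight is the complex $\Z\xrightarrow{1}\Z$.

Now let $C$ be the cone on the identity of $P[n]$, and apply this in each
simplicial degree to $U=K(P[n])$, $V=K(C)$, $W=K(P[n+1])$. Since $V$ is
contractible, so are $\Lambda^a(U)\ot SP^b(V)$ and
$\Gamma_a(U)\ot\Lambda^b(V)$ for $b>0$. Hence the left arrows also become
quasi-isomorphisms on total complexes. In weight $r$ this is \eqref{dec1}.

Each of the four arrows $B\to B'$ commutes with the multiplication
$B^1\ot B^2\to B^3$. It induces a quasi-isomorphism on $B^3$, and also on
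$B^1\ot B^2$ by the Eilenberg--Zilber and K\"unneth theorems, all the groups
being free. It therefore induces one on the mapping fibre of the
multiplication. This is \eqref{dec2}.
\end{proof}

\section{Comparing symmetric and divided powers}\label{s:compare}

In this section $M$ is a free abelian group with basis $(e_j)$.

\begin{lemma}\label{lie}
The map $v:a\ot b\ot c\mapsto a\ot bc$ restricts to an isomorphism
$\Le^3(M)\simeq J^3(M)$.
\end{lemma}

\begin{proof}
We have $v[a,b,c]=a\ot bc-b\ot ac$. These elements generate $J^3(M)$, which is
spanned by the differences of basis tensors having the same product. Define
$w(a\ot bc)=[a,b,c]+[a,c,b]$. The Jacobi identity gives
$wv[a,b,c]=3[a,b,c]$, and $\Le^3(M)$ is torsion-free, so $v$ is injective on
it.
\end{proof}

The differentials of $\Phi_{SP}$ and $\Phi_\Lambda$ are surjective.
Consequently
\begin{equation}\label{ident}
L\Phi_{SP}(A,n)\simeq L\Le^3(A,n),\qquad L\Phi_\Lambda(A,n)\simeq LY^3(A,n).
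\end{equation}

\begin{lemma}\label{compare}
The algebra map $SP(M)\to\Gamma(M)$ extending the identity of $M$ gives a
natural commutative diagram with exact rows
\[
\minCDarrowwidth18pt
\begin{CD}
0@>>>M\ot SP^2(M)@>>>M\ot\Gamma_2(M)@>>>M\ot M/2@>>>0\\
@.@VVV@VVV@VV{(1,0)}V\\
0@>>>SP^3(M)@>>>\Gamma_3(M)@>>>(M\ot M/2)\oplus M/3@>>>0.
\end{CD}
\]
\end{lemma}

\begin{proof}
The map sends $\prod e_j^{k_j}$ to $\prod k_j!\,\gamma_{k_j}(e_j)$, so it is
injective. In weight $2$ its cokernel is the $\Z/2$-vector space with basis
$\gamma_2(e_j)$, which $x\mapsto\gamma_2(x)$ identifies naturally with $M/2$.
In weight $3$ its cokernel is the direct sum of cyclic groups of order $2$
generated by the $e_j\gamma_2(e_k)$ with $j\neq k$, and of order $6$ generated
by the $\gamma_3(e_j)$. As $e_j\gamma_2(e_j)=3\gamma_3(e_j)$, multiplication
identifies $M\ot M/2$ with the $2$-primary part of this cokernel. The
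$3$-primary part is thus $\Gamma_3(M)/M\Gamma_2(M)$, the $\Z/3$-vector space
with basis $\gamma_3(e_j)$. The map $x\mapsto\gamma_3(x)$ is additive modulo
$M\Gamma_2(M)$, and identifies this space naturally with $M/3$.
\end{proof}

Thus $\Phi_\Gamma(M)/\Phi_{SP}(M)$ is naturally quasi-isomorphic to
$(M/3)[-1]$. We replace $M$ by $K(P[n])$ and take the long exact homology
sequence. The homology of the quotient in degree $i$ is
$\Tor_{i-n+1}(A,\Z/3)$, which vanishes unless $i=n-1$ or $i=n$. For these $i$,
the target $L_{i-1}\Le^3(A,n)$ of the connecting map is zero by \eqref{low}.
We obtain, for all $i$ and all $n\geq0$, a natural exact sequence
\begin{equation}\label{key}
0\to L_i\Le^3(A,n)\to L_i\Phi_\Gamma(A,n)\to\Tor_{i-n+1}(A,\Z/3)\to0 .
\end{equation}

\section{Derived functors of the third Lie functor}\label{s:lie}

\subsection{The derived functors $L_k\Phi_T(A)$}
Let
\[
\mu^T_k:\pi_k\big(A\lot LT^2(A)\big)\to L_kT^3(A)
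\]
be induced by multiplication. The definition of $\Phi_T$ gives exact sequences
\begin{equation}\label{mu}
0\to\coker\mu^T_{k+1}\to L_k\Phi_T(A)\to\ker\mu^T_k\to0 .
\end{equation}
By Lemma \ref{high} and the K\"unneth formula, the source and the target of
$\mu_k^T$ vanish for $k\geq3$, and the source of $\mu^T_2$ is
$\Tor(A,L_1T^2(A))$. Hence
\begin{equation}\label{top}
L_2\Phi_T(A)\simeq\ker\mu_2^T,\qquad L_k\Phi_T(A)=0\quad\text{for }k\geq 3.
\end{equation}

\begin{prop}\label{zero}
There are natural isomorphisms $L_0\Le^3(A)\simeq\Le^3(A)$ and
$L_0Y^3(A)\simeq Y^3(A)$, and the sequence \eqref{key} splits naturally for
$i=n=0$.
\end{prop}

\begin{proof}
Put $Q_T(A)=\coker\mu_1^T$. By \eqref{mu}, this is the kernel of
$L_0\Phi_T(A)\to A\ot T^2(A)$. In the decomposition
\[
T^3(M\oplus N)=T^3(M)\oplus T^3(N)\oplus\big(M\ot T^2(N)\big)\oplus
\big(N\ot T^2(M)\big),
\]
the last two summands lift to $(M\oplus N)\ot T^2(M\oplus N)$, naturally in
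$M$ and $N$. They therefore contribute nothing to $\coker\mu_1^T$, and
$Q_T(A\oplus B)=Q_T(A)\oplus Q_T(B)$. The functor $Q_T$ also commutes with
filtered colimits. It is thus enough to check the following two claims for
cyclic $A$:
\begin{itemize}
\item[(a)] $Q_{SP}(A)=Q_\Lambda(A)=0$;
\item[(b)] the composite $Q_\Gamma(A)\subset L_0\Phi_\Gamma(A)\to\Tor(A,\Z/3)$
is an isomorphism.
\end{itemize}

For cyclic $A$ we may take $P_0=\Z$. Since $\Le^3(\Z)=Y^3(\Z)=0$, we get
$L_0\Le^3(A)=L_0Y^3(A)=0$. By \eqref{ident} this proves (a), and by
\eqref{key} it shows that $L_0\Phi_\Gamma(A)\to\Tor(A,\Z/3)$ is an
isomorphism. All the groups in (b) therefore vanish unless $A=\Z/m$ with $m$ a
positive multiple of $3$. In that case we must show that $\ker\mu_0^\Gamma=0$.
Let $e$ generate $\Z$. The group $\Gamma_3(\Z/m)$ is the quotient of
$\Z\gamma_3(e)$ by the elements $\gamma_k(me)\gamma_{3-k}(e)$ for $k=1,2,3$, so
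that
\[
\Gamma_3(\Z/m)=\Z/(3m,\,3m^2,\,m^3)=\Z/3m .
\]
The source of $\mu^\Gamma_0$ is killed by $m$ and is generated by
$e\ot\gamma_2(e)$, whose image $3\gamma_3(e)$ has order $m$. So $\mu_0^\Gamma$
is injective, which proves (b).

Let $A$ again be arbitrary. Claim (b) provides the natural splitting. By (a)
and \eqref{mu}, the maps $L_0Y^3(A)\to Y^3(A)$ and $L_0\Le^3(A)\to J^3(A)$ are
isomorphisms. The second factors as
$L_0\Le^3(A)\to\Le^3(A)\xrightarrow{v}J^3(A)$. The first arrow here is
therefore injective, and it is surjective since brackets lift to $P_0$.
\end{proof}

\subsection{The derived functors $L_i\Le^3(A,n)$}
By \eqref{dec2} and \eqref{ident},
\begin{equation}\label{shift}
L_{i+3}\Le^3(A,n+1)\simeq L_iY^3(A,n),\qquad
L_{i+6}\Le^3(A,n+2)\simeq L_i\Phi_\Gamma(A,n).
\end{equation}
The left-hand term of \eqref{key} vanishes for $i<n$, and the right-hand term
for $i>n$. If $i=n\geq1$, the left-hand term is $L_{n-3}Y^3(A,n-1)$, which is
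zero by \eqref{low}. The case $i=n=0$ is covered by Proposition \ref{zero}.
So \eqref{key} always splits naturally, and
\begin{equation}\label{rec}
L_{i+6}\Le^3(A,n+2)\simeq L_i\Le^3(A,n)\oplus\Tor_{i-n+1}(A,\Z/3)
\end{equation}
for all $i$ and all $n\geq0$. Induction, starting at $n=0$ or at $n=1$, gives
\begin{equation}\label{closed}
L_i\Le^3(A,n)\simeq L_{i-3n}F(A)\oplus
\bigoplus_{j=1}^{\lfloor n/2\rfloor}\Tor_{i-n-4j+1}(A,\Z/3),
\end{equation}
where $F=\Le^3$ for $n$ even and $F=Y^3$ for $n$ odd.

The $j$th summand contributes $A\ot\Z/3$ in degree $n+4j-1$ and
$\Tor(A,\Z/3)$ in degree $n+4j\leq 3n$. The term $L_kF(A)$ is zero for $k<0$,
and is $F(A)$ for $k=0$ by Proposition \ref{zero}. For $k\geq1$ we have
$L_kY^3(A)\simeq L_k\Phi_\Lambda(A)$ by \eqref{ident} and
$L_k\Le^3(A)\simeq L_k\Phi_\Gamma(A)$ by \eqref{key}, and these groups are
given by \eqref{mu} and \eqref{top}. We have proved the following theorem.

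\begin{theorem}[{\cite[Theorem 8.1]{BM}}]
Let $A$ be an abelian group and $n\geq1$. The following isomorphisms and exact
sequences are natural in $A$. The maps inside the kernels and cokernels are
induced by multiplication.

\medskip\noindent Case I: $n$ odd.
\[
L_i\Le^3(A,n)\simeq
\begin{cases}
A\ot\Z/3,& n+3\leq i<3n,\ i\equiv n+3 \bmod 4,\\
\Tor(A,\Z/3),& n+4\leq i<3n,\ i\equiv n\bmod 4,\\
Y^3(A),& i=3n,\\
\ker\{\Tor(A,\Omega_2(A))\to\Omega_3(A)\},& i=3n+2,
\end{cases}
\]
\begin{multline*}
0\to\coker\{\Tor(A,\Omega_2(A))\to\Omega_3(A)\}\to L_{3n+1}\Le^3(A,n)\\
\to\ker\{\pi_1(A\lot L\Lambda^2(A))\to L_1\Lambda^3(A)\}\to0 .
\end{multline*}

\noindent Case II: $n$ even.
\[
L_i\Le^3(A,n)\simeq
\begin{cases}
A\ot\Z/3,& n+3\leq i<3n,\ i\equiv n+3 \bmod 4,\\
\Tor(A,\Z/3),& n+4\leq i<3n,\ i\equiv n\bmod 4,\\
\Le^3(A)\oplus\Tor(A,\Z/3),& i=3n,\\
\ker\{\Tor(A,R_2(A))\to R_3(A)\},& i=3n+2,
\end{cases}
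\]
\begin{multline*}
0\to\coker\{\Tor(A,R_2(A))\to R_3(A)\}\to L_{3n+1}\Le^3(A,n)\\
\to\ker\{\pi_1(A\lot L\Gamma_2(A))\to L_1\Gamma_3(A)\}\to0 .
\end{multline*}
In both cases, $L_i\Le^3(A,n)$ vanishes in the remaining degrees.
\end{theorem}

For $n=0$, the values are given by Proposition \ref{zero} in degree $0$, and
by \eqref{mu} and \eqref{top} with $T=SP$ in positive degrees.

\medskip
\noindent{\bf Example.} For $A=\Z$ the first term of \eqref{closed} vanishes.
There remains one copy of $\Z/3$ in each degree $n+4j-1$ with
$1\leq j\leq\lfloor n/2\rfloor$, in agreement with \cite{Schl}.

\section{The derived functors of $SP^3$}\label{s:sp}

We write $\Tor_k(A,A,\Z/2)=\pi_k(A\lot A\lot\Z/2)$. This group is killed by
$2$, and vanishes unless $0\leq k\leq2$.

\begin{prop}\label{sprec}
For $n\geq1$ and all $i$, there is a natural exact sequence
\begin{multline*}
0\to L_iSP^3(A,n)\to L_{i+6}SP^3(A,n+2)\\
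\to\Tor_{i-2n}(A,A,\Z/2)\oplus\Tor_{i-n}(A,\Z/3)\to0 .
\end{multline*}
\end{prop}

\begin{proof}
Apply Lemma \ref{compare} to $X=K(P[n])$. By \eqref{dec1}, we have
$L_i\Gamma_3(A,n)\simeq L_{i+6}SP^3(A,n+2)$, so we must show that the
connecting maps of the lower row are zero. They vanish on $\pi_*(X/3)$, which
lies in degrees $n$ and $n+1$, because
$L_iSP^3(A,n)\simeq L_{i-3}\Lambda^3(A,n-1)=0$ for $i\leq n$.

On $\pi_*(X\ot X/2)$ they factor through the connecting maps of the upper row.
To see that these vanish, we may assume, by a filtered colimit, that $A$ is
finitely generated. It then suffices to find a section of
$\Gamma_2(X)\to X/2$ in the derived category, which need not be natural (its
existence is also noted in \cite[\S 1]{M1}). Sections for the summands of $A$
add up to a section for $A$, so we may take $A$ cyclic. Then
$L_iSP^2(A,n)=0$ for $i\leq n+1$. Indeed, this group is
$L_{i-4}\Gamma_2(A,n-2)$ if $n\geq2$, while if $n=1$ it is
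$L_{i-2}\Lambda^2(A)$ and $\Lambda^2(A)=0$. The obstruction to a section is a
morphism $X/2\to LSP^2(A,n)[1]$. Its source is represented by the complex
$P[n]\ot(\Z\xrightarrow{2}\Z)$ of free groups in degrees $\leq n+2$, and its
target has no homology in these degrees. The obstruction is therefore zero.
\end{proof}

Let $T=\Lambda$ for $n$ odd and $T=\Gamma$ for $n$ even. For $n=1,2$, we have
$L_iSP^3(A,n)\simeq L_{i-3n}T^3(A)$ by \eqref{dec1}. For any $n\geq1$,
Proposition \ref{sprec} now gives by induction a natural increasing filtration
of $L_iSP^3(A,n)$. Its first term is $L_{i-3n}T^3(A)$, and its subsequent
quotients are, in order,
\[
\Tor_{i-2n-2j}(A,A,\Z/2)\oplus\Tor_{i-n-4j}(A,\Z/3),\qquad
j=\lfloor (n-1)/2\rfloor,\dots,2,1 .
\]
At most one term involving $\Z/3$ occurs in each degree, and only when $i<3n$.
All the other terms are then killed by $2$, so it splits off naturally as the
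$3$-primary component. At most two other terms occur in each degree, and
listing them gives the following statement.

\begin{theorem}[{\cite[Theorem 5.1]{BM}}]
Let $A$ be an abelian group and $n\geq1$, with $T$ as above. There are a
natural isomorphism $L_iSP^3(A,n)\simeq D_i\oplus E_i$ and a natural exact
sequence $0\to E'_i\to E_i\to E''_i\to0$, where
\begin{align*}
D_i&=\begin{cases}
A\ot\Z/3,& n+4\leq i<3n,\ i\equiv n\bmod4,\\
\Tor(A,\Z/3),& n+4\leq i<3n,\ i\equiv n+1\bmod4,
\end{cases}\\
E'_i&=\begin{cases}
A\ot A\ot\Z/2,& 2n+2\leq i<3n,\ i\text{ even},\\
L_{i-3n}T^3(A),& 3n\leq i\leq3n+2,
\end{cases}\\
E''_i&=\begin{cases}
\Tor_1(A,A,\Z/2),& 2n+3\leq i\leq3n,\ i\text{ odd},\\
\Tor_2(A,A,\Z/2),& 2n+4\leq i\leq3n+1,\ i\text{ even},
\end{cases}
\end{align*}
and each of these three groups is zero in the degrees not listed for it.
\end{theorem}

By \eqref{dec1}, this also determines $L_i\Lambda^3(A,n)$ and
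$L_i\Gamma_3(A,n)$.

\end{document}
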